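Claude

*Autonomous unpublished manuscript*

**The gradient coefficient of a one-dimensional Bose liquid diverges logarithmically:** Kolomeisky, Newman, Straley and Qi (KNSQ) [1,3] and Bhaduri and Sen (BS) [2] disagree on the size and the sign of the density-gradient term in the energy of a one-dimensional Bose liquid. We prove that, for every finite contact repulsion, this term is positive at long wavelengths, as KNSQ maintain. Its coefficient, however, grows as the logarithm of the wavelength, with an amplitude that we find exactly.

**1.** With $\hbar=1$ and particle mass $1/2$, the competing functionals have the form
$$\int\big[e(n)+\beta(\partial_x\sqrt n)^2+Vn\big]dx,\tag{1}$$
where $e(n)$ is the energy density of the uniform gas. KNSQ defend $\beta=1$. BS propose $\beta=0$ or the semiclassical value $-1/3$, and add that real gases are not in the dilute, impenetrable limit.

At finite coupling, (1) with $\beta=1$ gives the energy to leading order [4], but this does not fix $\beta$. Riggio *et al.* [5] computed the gradient correction numerically, assuming that the static response has a Taylor expansion in the wave number. We shall see that this expansion does not exist.

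Consider $N$ bosons on a ring of length $L=N/n$, with [6]
$$H=-\sum_j\partial_j^2+2c\sum_{j<l}\delta(x_j-x_l).$$
The sound velocity is $v=\sqrt{2ne''(n)}$ and the Luttinger parameter is $K=2\pi n/v$. Let $|J\rangle$ run over the eigenstates of momentum $q=2\pi m/L>0$, with excitation energies $\omega_J$, and put $\rho_q=\sum_je^{iqx_j}$. The oscillator strengths obey the $f$-sum rule:
$$f_J=\frac{\omega_J|\langle J|\rho_q|0\rangle|^2}{Nq^2},\qquad\sum_Jf_J=1.\tag{2}$$
The static response is $\chi(q)=2nq^2\sum f_J/\omega_J^2$, and the structure factor is $S(q)=q^2\sum f_J/\omega_J$. The functional (1) gives $2n/\chi=v^2+\beta q^2$. The exact coefficient at wave number $q$ is therefore
$$\beta(q)=[2n/\chi(q)-v^2]/q^2.$$

**Theorem.** *Fix $n>0$ and $0<c<\infty$. The number*
$$A=\frac1{2K}\Big(\frac{\partial\ln K}{\partial\ln n}\Big)^2$$
*is strictly positive. There is $q_0>0$ such that, uniformly in $N$, in $0<q\le q_0$ and in $2vq\le E\le n^2$,*
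$$\beta(q)=A\ln\frac nq+O(1),\tag{3}$$
$$S(q)=\frac qv-\frac{Aq^3}{v^3}\ln\frac nq+O(q^3),\tag{4}$$
$$\sum_{\omega_J>E}f_J=\frac{Aq^2}{v^2}\ln\frac{n^2}E+O(q^2).\tag{5}$$

The uniformity covers both the longest wave on a finite ring and the thermodynamic limit. By (3), no functional (1) reproduces the gradient correction, even if $\beta$ depends on the density.

Equation (5) is the integrated form of a $q^4/\omega^2$ tail of the dynamic structure factor. Such tails were predicted by perturbation theory and bosonization [7], and together with (2) they suggest a logarithm. Our proof uses neither method.

We start from Slavnov's form factor [8] and split it into smooth and discrete factors, as in [9,10]. We then bound from below the strengths of four classes of states. These bounds add up to $1-O(q^2)$, so (2) controls all other states.

**2.** We first collect what is needed from the Bethe ansatz [6,11]. Set $n=1$, so that $L=N\ge2\pi/q$. Constants depend only on $c$, locally uniformly.

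Let $k(x)=c/[\pi(x^2+c^2)]$, and let $\sigma_0$ be Lebesgue measure on $[-\Lambda,\Lambda]$. Write $k\sigma$ for the operator with kernel $k(x-y)\,d\sigma(y)$, and $\varphi^{\rm dr}=(1-k\sigma_0)^{-1}\varphi$. Let $Z$, $X$ and $R(\cdot,y)$ be the dressings of $1$, $x$ and $k(\cdot-y)$. The standard relations are
$$\int Z\,d\sigma_0=2\pi n,\qquad K=Z(\Lambda)^2,\qquad v=2X(\Lambda)/Z(\Lambda).$$

The resolvent $R$ is symmetric and positive. On odd functions the kernel becomes $k(x-y)-k(x+y)$, which is positive for $x,y>0$. Hence $X(x)\ge x$ for $x\ge0$, and the only real zero of $R(x,\Lambda)-R(x,-\Lambda)$ is a simple one at $0$.

Put $R_\pm=R(\Lambda,\pm\Lambda)$. Differentiating the integral equations, and integrating by parts, gives
$$\frac{dn}{d\Lambda}=\frac K\pi,\qquad\frac{d\ln K}{d\Lambda}=4R_-,\qquad2\partial_xR(x,\Lambda)\big|_{x=\Lambda}=R_-^2-R_+^2.\tag{6}$$
With $\alpha_\pm=qR_\pm/\sqrt K$, we obtain
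$$Aq^2/v^2=2\alpha_-^2>0.\tag{7}$$

For any real numbers $J_1,\dots,J_N$, the equations
$$\eta(\mu_j)=J_j,\qquad\eta(x)=\frac{Nx}{2\pi}+\frac1\pi\sum_l\arctan\frac{x-\mu_l}c$$
have a unique real solution. Distinct $J_j\in\mathbb Z+(N+1)/2$ give a complete set of eigenstates [12], with energy $\sum\mu_j^2$ and momentum $\sum\mu_j$. The ground state has quantum numbers $I_j=j-(N+1)/2$, roots $\lambda_j$ and counting function $\xi$.

The Jacobian $\partial J/\partial\mu$ is the Gaudin matrix $\tilde G_{jl}=\eta'(\mu_j)\delta_{jl}-k(\mu_j-\mu_l)$, called $G$ in the ground state. By diagonal dominance, its inverse has nonnegative entries and row sums $2\pi/N$. Let $x(u)$ be the function inverse to $\int_0^xZ/2\pi$. By the midpoint rule, the numbers $x(I_j/N)$ solve the ground-state equations up to $O(1/N)$. Thus $\lambda_j=x(I_j/N)+O(N^{-2})$.

Fix a thin complex neighborhood $\Omega$ of $[-\Lambda-1,\Lambda+1]$. We estimate measures by testing them on functions holomorphic and bounded by $1$ in $\Omega$. By Hadamard's inequality, a Fredholm determinant with a bounded holomorphic kernel is an entire function of the measure in this norm. It is bounded and Lipschitz on bounded sets.

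Let $s$ be the sum of the signed indicator functions of the segments from $\lambda_j$ to $\mu_j$. The shift function is $F=\xi-\eta=k*s$. Suppose that $\sum|J_j-I_j|=O(\epsilon N)$, where $1/N\le\epsilon\ll1$. Then
$$\sum|\mu_j-\lambda_j|=O(\epsilon),\qquad F=O(\epsilon)\ \text{on }\Omega,\qquad\mu_j=x(J_j/N)+O(\epsilon/N).$$
Consequently $\sigma=\sum\delta_{\lambda_j}/\xi'(\lambda_j)$ and $\tilde\sigma=\sum\delta_{\mu_j}/\eta'(\mu_j)$ both equal $\sigma_0+O(\epsilon/N)$. Inverting $\tilde G$ gives, for bounded holomorphic $\Psi'$,
$$\frac{\partial}{\partial J_j}\sum_l\Psi(\mu_l)=\frac{2\pi}N\,\frac{(\Psi')^{\rm dr}}Z\big(x(J_j/N)\big)+O(\epsilon/N^2).\tag{8}$$
This determines both the energy and $F$.

**3.** To control $\chi$ through (2), we must exclude anomalously low energies. We claim that every state of small momentum $q$ satisfies
$$\omega_J\ge vq(1-Cq).\tag{9}$$

Let $U(x)=2\int_\Lambda^xX$. This function is negative inside $[-\Lambda,\Lambda]$ and positive outside, with $|U(x)|\ge|x^2-\Lambda^2|$. Also $(1-k\sigma_0)U=x^2+\text{const}$. Up to a constant independent of the state, the energy is therefore
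$$\sum_jU(\mu_j)-\int_{-\Lambda}^\Lambda U\,d\eta.$$
In every state, $\eta'\ge N/2\pi$ and $\eta',\eta''=O(N)$. Replacing the integral by the sum over lattice values of $\eta$ thus costs $O(1/N)$.

Call a lattice site a defect if it is empty and inside $[\eta(-\Lambda),\eta(\Lambda)]$, or occupied and outside. The ground state has none, so
$$\omega_J=\sum_{\text{defects }u}|U(\eta^{-1}(u))|+O(1/N).$$
If $\omega_J\le vq$, the distances of the defects from the nearest end of the interval sum to $O(m)$. The state then arises from a block of $N$ consecutive sites by $O(m)$ outward unit steps near the ends. Since $m\ll N$, the momentum forces this block to be $\{I_j\}$. There are at least $m$ steps, and by (8) each costs $(2\pi/N)[v+O(q)]$. This proves (9).

**4.** We now select the states that exhaust the sum rule. A *pair* moves one quantum number across an end of the Fermi sea, from the $b$th site inside to the $a$th site outside, counting from $0$. Its length is $a+b+1$. We put $\tau=h_a-h_b$, where $h_a=\sum_{j=1}^a1/j$. The mean of $|\tau|$ over the pairs of any given length is bounded by an absolute constant.

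Fix a small $\theta>0$, and choose $q_0$ afterwards. The four classes are as follows.

- I. One right pair, of length $\ell_1=m$.
- II. Two right pairs, with $\ell_1=m-\ell$, $\ell_2=\ell\le\theta m$ and $a_1,b_1\ge2\ell$.
- III. A right pair with $\ell_1=m+\ell$, and a left pair with $\ell_2=\ell\le\theta m$.
- IV. As in III, but with $m/\theta\le\ell\le\theta N$.

For each configuration set
$$\epsilon=\frac{2\pi}N\sum_i\ell_i,\qquad\ell_0=\lfloor\epsilon^4N\rfloor,$$
and retain it only if all $a_i,b_i\ge2\ell_0$. Denote its quantum numbers by $J^0$.

We dress $J^0$ by two Young diagrams $\gamma^\pm$ of at most $\ell_0$ boxes each. The $j$th quantum number from the right ($+$) or left ($-$) end moves outward by the length of the $j$th row. The resulting states $J$ are all distinct, because the pairs are the outermost excitations and exceed the allowed size of the dressing.

Dressing changes the momentum by $2\pi\Delta m/N$, where $\Delta m=|\gamma^+|-|\gamma^-|$. We restore it to $q$ by moving the particle of pair 1 inward by $\Delta m$ sites. The classes remain disjoint, and $J^0$ is recoverable from $J$ within each class. In points 4–6, the pair data refer to these adjusted pairs, with $\epsilon$ and $\ell_0$ unchanged. We return to the unadjusted data in (18).

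For pair $i$, which moves $I_i$ to $J_i$, put
$$y_i=x\Big(\frac{I_i+J_i}{2N}\Big),\qquad p_i=\frac{2\pi(J_i-I_i)}{NZ(y_i)}.$$
Integrating (8) by the midpoint rule gives
$$F=\sum_ip_iR(\cdot,y_i)+O(\epsilon^3),\qquad\omega=2\sum_ip_iX(y_i)+O(\epsilon^3)=v\epsilon[1+O(\epsilon)].\tag{10}$$
In classes I–III, $F/\epsilon$ is close to $R(\cdot,\Lambda)/\sqrt K$ and has no zero in $\Omega$. In class IV it is close to $[R(\cdot,\Lambda)-R(\cdot,-\Lambda)]/2\sqrt K$. By Rouché's theorem it then has exactly one zero $x_0$, which is simple, real and near $0$. In every class, the numbers
$$z_\pm=\pm F(\pm\Lambda)$$
have modulus comparable to $\epsilon$.

**5.** To state Slavnov's formula, define $r_j$, $g$, $w_j$ and $M$ by
$$\prod_j\frac{\mu_j-z}{\lambda_j-z}=1+\sum_j\frac{r_j}{\lambda_j-z},\qquad g(x)=\sum_lk(x-\lambda_l)r_l,$$
$$w_j=g(\lambda_j)/r_j,\qquad M_{jl}=w_j\delta_{jl}-k(\lambda_j-\lambda_l).$$
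Let $B(\lambda)=\prod_{j<l}[1+c^2/(\lambda_j-\lambda_l)^2]^{-1}$. The form factor [8] and the Gaudin–Korepin norm, reproduced as Eqs. (2.8)–(2.14) of [13], give for arbitrary $x$
$$|\langle J|\rho_q|0\rangle|^2=\frac{m^2}{\det G\det\tilde G}\,\frac{B(\mu)}{B(\lambda)}\left[\frac{\det\big(M_{jl}+k(x-\lambda_l)\big)}{g(x)}\right]^2.\tag{11}$$

We may assume that no $\mu_j$ equals a $\lambda_l$. A coincidence requires $F(\lambda_l)=0$. This quantity is analytic in $c$ and behaves as $q/\pi c$ for $c\to\infty$, so it vanishes only at isolated couplings. Our estimates extend to those by continuity.

The symmetric matrix $M$ annihilates $r$, so its adjugate is $\kappa\,rr^T$ for some number $\kappa$. Expansion at $z=\infty$ gives $\sum r_j=q$ and $\sum r_j\lambda_j=(\omega-q^2)/2$. The bracket in (11) therefore equals $\kappa q$, and
$$\det(M_{jl}+\lambda_j\lambda_l)=\kappa(\omega-q^2)^2/4.$$

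Let a tilde denote the exchange $\lambda\leftrightarrow\mu$. In the geometric mean of (11) and its exchanged version, $B$ cancels:
$$f_J=\frac{\omega m^2}N\,D\,\frac{|\mathcal F[\nu]\mathcal F[\tilde\nu]|}{(\omega/2)^4\mathcal G^2}\,e^{O(\epsilon^2)},\qquad D=\prod_j\frac{|w_j\tilde w_j|}{\xi'(\lambda_j)\eta'(\mu_j)}.\tag{12}$$
Here $\nu=\sum\delta_{\lambda_j}/w_j$ and $\mathcal G=\det(1-k\sigma_0)>0$. The symbol $\mathcal F[\nu]$ denotes $\det(1-k\nu)$ with $k(x-y)$ replaced by $k(x-y)-xy$.

We compare $\nu$ and $\tilde\nu$ with $d\nu_0=(s/F)\,dx$. Split the $j$th segment of $s$ at $\xi^{-1}(J_j)$. The piece ending at $\mu_j$ has length $F(\mu_j)$ in the variable $\xi$, and $F$ is constant on it to relative accuracy $O(\epsilon/N)$. These pieces contribute $\tilde\sigma+O(\epsilon/N)$. Of the other pieces, those due to the dressing contribute $O(\epsilon^3)$. The midpoint rule for the pairs then gives
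$$\nu_0=\sigma_0+\sum_i\frac{p_i}{F(y_i)}\delta_{y_i}+O(\epsilon^2).\tag{13}$$
The same argument shows that $\int|s/F|\le C$ and that no segment contains $x_0$.

Let $W(z)=\int s(y)\,dy/(y-z)$. Put $W_0=W(x_0)$ in class IV, and $W_0=0$ otherwise. In class IV we have $|F(y)|\le C\epsilon|y-x_0|$, so $W_0=O(\epsilon)$. On a fixed contour in $\Omega$ surrounding the roots, define
$$\nu_\zeta(\varphi)=-\oint\frac{dz}{2\pi i}\,\frac{e^{\zeta W(z)}-e^{\zeta W_0}}{g_\zeta(z)}\,\varphi(z),$$
$$g_\zeta(z)=e^{\zeta[W(z+ic)+W(z-ic)]/2}\,\frac{\sin\pi\zeta F(z)}\pi.$$
Partial fractions give $g_1=g$ and $g_{-1}=\tilde g$. By residues, $\zeta=1,-1,0$ give $\nu,\tilde\nu,\nu_0$, respectively.

The family $\nu_\zeta$ is bounded and holomorphic in a disc of radius comparable to $1/\epsilon$. Since $\mathcal F[\nu_\zeta]\mathcal F[\nu_{-\zeta}]$ is even in $\zeta$, Cauchy's estimate yields
$$\mathcal F[\nu]\mathcal F[\tilde\nu]=\mathcal F[\nu_0]^2+O(\epsilon^2).$$

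For a measure $\sigma_0+\sum u_i\delta_{y_i}$, the Schur complement formula reads
$$\mathcal F=\mathcal G\prod_iu_i\,\Big[\Big(1+\int xX\,d\sigma_0\Big)\det\hat M+\sum_{i,i'}X(y_i)\,(\mathrm{adj}\,\hat M)_{ii'}\,X(y_{i'})\Big],$$
where $\hat M_{ii'}=\delta_{ii'}/u_i-R(y_i,y_{i'})$. By (10) and (13), we may take $u_i=p_i/\sum_{i'}R(y_i,y_{i'})p_{i'}$. Then $\hat Mp=0$, and $\mathcal F[\nu_0]=\mathcal G(\omega/2)^2Y+O(\epsilon^2)$, with
$$Y=\frac1{p_1F(y_1)}\quad\text{(one pair)},\qquad Y=\frac{R(y_1,y_2)}{F(y_1)F(y_2)}\quad\text{(two pairs)}.$$
The product $\omega^2|Y|$ is bounded above and below, so (12) becomes
$$f_J=\frac{\omega m^2}N\,DY^2e^{O(\epsilon^2)}.\tag{14}$$

**6.** The logarithms are contained in $D$. Cauchy's determinant gives $\prod|r_j\tilde r_j|^{-1}=\det^2[1/(\mu_j-\lambda_l)]$. Change variables in it from $x$ to $\xi(x)$. This produces $\prod\xi'(\lambda_j)\xi'(\mu_j)$, times
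$$\exp\Big[-\iint s(x)s(y)\,\partial_x\partial_y\ln\frac{\xi(x)-\xi(y)}{x-y}\,dx\,dy\Big]=e^{O(\epsilon^2)}.$$
The exponential prefactors of $g$ and $\tilde g$ also contribute $e^{O(\epsilon^2)}$. Put $\hat F=F\circ\eta^{-1}$ and $F_j=\hat F(J_j)$. Then
$$D=e^{O(\epsilon^2)}\Delta(J)\prod_j\frac{\xi'(\mu_j)\sin\pi F(\lambda_j)}{\eta'(\mu_j)\sin\pi F(\mu_j)},\qquad\Delta(J)={\det}^2\frac{\sin\pi F_j}{\pi(J_j+F_j-I_l)}.$$

If $J_j=I_j$, the ratio $F(\lambda_j)/F(\mu_j)$ equals $[\eta(\mu_j)-\eta(\lambda_j)]/[\xi(\mu_j)-\xi(\lambda_j)]$. The $j$th factor is then $1+O(\epsilon^2/N)$. Particles moved by the dressing contribute $e^{O(\epsilon^4)}$ altogether. Only the pairs remain:
$$D=e^{O(\epsilon^2)}\Delta(J)\prod_iF(\lambda_i)/F(\mu_i).\tag{15}$$

Keep $\hat F$ fixed; its $r$th derivative is $O(\epsilon/N^r)$. We first evaluate $\Delta$ on the configuration $J'$ obtained from $J$ by deleting the diagrams:
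$$\Delta(J')=\prod_j\frac{\sin^2\pi F_j}{\pi^2(J'_j+F_j-I_j)^2}\prod_{j\ne l}C_{jl},\qquad C_{jl}=\left|\frac{(I_j-I_l)(J'_j+F_j-J'_l-F_l)}{(J'_j+F_j-I_l)(I_j-J'_l-F_l)}\right|,$$
where now $F_j=\hat F(J_j')$. For two unmoved particles at distance $d$,
$$\ln C_{jl}=-\tfrac12\ln(1-F_j^2/d^2)-\tfrac12\ln(1-F_l^2/d^2)+O\Big(\frac{\epsilon^2}{N^2}+\frac{\epsilon^3}{Nd^2}\Big).$$
These terms cancel against the product formula for the sine, except for the sites not occupied by unmoved particles. What remains in $\ln\Delta$ is
$$-\sum_{j\text{ unmoved}}F_j^2\Big(\frac1j+\frac1{N+1-j}\Big)+O(\epsilon^2)=-(z_+^2+z_-^2)\ln N+O(\epsilon^2).$$

For a single right pair of length $\ell_i$, the cross ratios with the unmoved particles contribute $2T+O(\epsilon^2)$, where
$$T=\sum_{0\le d<N,\ d\ne b}e_d\,\hat F(I_N-d),\qquad e_d=\frac1{d-b}-\frac1{d+a+1}.$$
Direct summation gives
$$\sum e_d=\tau+\frac1{\ell_i}+O(\epsilon),\qquad\sum(d-b)e_d=\ell_i\Big[\ln\frac N{\ell_i}+O(1+|\tau|)\Big],$$
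and $\sum(d-b)^2|e_d|=O(\ell_iN(1+|\tau|))$. Taylor expansion about the hole yields
$$T=\hat F(I_i)\Big(\tau+\frac1{\ell_i}\Big)-\ell_i\hat F'(I_i)\ln\frac N{\ell_i}+O\big(\epsilon^2(1+|\tau|)\big).\tag{16}$$
The diagonal factor of the pair, combined with its ratio in (15), is $F(y_i)^2(\ell_i+F_i)^{-2}e^{O(\epsilon^2)}$. The shift $F_i$ in it cancels the $1/\ell_i$ term of (16). In class I, (6) and (10) give
$$\hat F(I_1)=\alpha_++O(q^2),\qquad2\ell_1\hat F'(I_1)=\alpha_-^2-\alpha_+^2+O(q^3),$$
where $I_1$ denotes the hole of pair 1.

Left pairs follow by reflection. With two pairs we need only $T=O(\epsilon(1+|\tau|))$ for each. The logarithm of their mutual cross ratio is $O(\ell/a_1+\ell/b_1)$ in class II, and $O(\epsilon^2)$ in classes III and IV.

Now restore the diagrams. Let $t_\square$ be the content (column minus row) of a box, and define
$$\Pi_z(\gamma)=\prod_{\square\in\gamma}\frac{(z+t_\square)^2}{\mathrm{hook}(\square)^2},\qquad\mathcal H=\frac1N\sum_\pm\sum_{\square\in\gamma^\pm}\ln\frac N{1+|t_\square|},$$
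$$\mathcal D=\sum_i\Big(\frac{\ell_0}{a_i+1}+\frac{\ell_0}{b_i+1}\Big).$$
To keep the adjusted particle well separated from the diagrams, we also discard configurations with $\min(a_1,b_1)<3\ell_0$ before adjustment. We claim that
$$\Delta(J)=\Delta(J')\,\Pi_{z_+}(\gamma^+)\Pi_{z_-}(\gamma^-)\,e^{O(\mathcal H+\mathcal D)}.\tag{17}$$
By Cauchy's determinant and the reflection formula, $\Delta(J)$ is a constant times
$$\prod_{j\ne l}|J_j+F_j-J_l-F_l|\ \prod_j\Big[\Gamma\big(\tfrac{N+1}2+J_j+F_j\big)\Gamma\big(\tfrac{N+1}2-J_j-F_j\big)\Big]^{-2}.$$
If $\hat F=z$ is constant and $\gamma^+$ is the only excitation, the hook-content formula gives the ratio
$$\Pi_z(\gamma^+)\prod_\square\Big(\frac{N+t_\square}{N+t_\square+z}\Big)^2.$$
The logarithm of this ratio receives three corrections.

- The pairs and the opposite diagram change the Vandermonde factor of each box by $O\big(\sum_i[(a_i+1)^{-1}+(b_i+1)^{-1}]+N^{-1}\big)$.
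- The factors $1+(F_j-F_l)/(J_j-J_l)$ contribute $O(\epsilon/N)$ per box.
- At a particle or hole a distance $d$ from the right end, $\hat F-z_+=O(\epsilon d/N)$. The logarithmic derivative of the Gamma factors there is $O(\ln(N/d)+1/\epsilon)$. The sum of the products of these bounds is $O(\mathcal H)$.

The left end is symmetric, so (17) follows.

Undoing the adjustment changes $\ln\ell_1$ and $\ln(a_1+1)$ by $O(\mathcal D)$, and $y_1$ by $O(\epsilon^4)$. Combining (14)–(17) and using $vK=2\pi$, we obtain, in terms of the unadjusted pairs,
$$f_J=f^0\,e^{O(\mathcal E+\mathcal D+\mathcal H)}\prod_\pm N^{-z_\pm^2}\,\Pi_{z_\pm}(\gamma^\pm).\tag{18}$$
In class I, with a constant $c_1$ depending only on $c$,
$$f^0=\frac1m\exp\Big[2\alpha_+\tau+c_1\frac{a-b}N+(\alpha_+^2-\alpha_-^2)\ln\frac1q\Big],\qquad\mathcal E=q^2(1+|\tau|).\tag{19}$$
In the other classes,
$$f^0=\alpha^2\,\frac{\ell_1+\ell_2}{\ell_1^2\ell_2^2},\qquad\mathcal E=\epsilon\sum_i(1+|\tau_i|).\tag{20}$$
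Here $\alpha=\alpha_-$ in III and IV. In II, $\alpha=\alpha_+$, and $\mathcal E$ has the extra term $\ell/a_1+\ell/b_1$.

**7.** The powers of $N$ in (18) must be compensated by the sum over diagrams. For constant $z_\pm$, this sum is the normalization of the $z$-measures [14], used for form factors in [9]. Here $z_\pm$ depend on the diagrams, and this dependence matters as $N\to\infty$. Let $\bar z_\pm$ be their values for empty diagrams. We prove that
$$\sum_{\gamma^\pm}e^{-C\mathcal H}\prod_\pm N^{-z_\pm^2}\Pi_{z_\pm}(\gamma^\pm)\ge\exp\Big[-(\bar z_+^2+\bar z_-^2)\ln\frac N{\ell_0+1}-C'\epsilon^2\Big].\tag{21}$$

Fix the sizes $\ell_\pm\le\ell_0$ of the diagrams. This also fixes the adjustment of pair 1. By (8),
$$z_\pm=z'_\pm+\frac1N\sum_\square\psi(t_\square/N)+O(\epsilon^5/N).\tag{22}$$
Here $z'_\pm=\bar z_\pm+O(\epsilon^4)$ is independent of the shapes. The real-analytic function $\psi$ depends only on the sign and on which diagram contains the box. Dropping the last error changes each summand of (21) by $e^{O(\epsilon^3)}$, so we drop it.

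For a diagram with $j$ boxes, Kerov's transition measure $\mathsf m(t)$ assigns to the addable box of content $t$ the ratio of the old and new hook products. It is a probability measure with mean $0$ and variance $j$, and [15]
$$\sum_t\frac{\mathsf m(t)}{u-t}=\frac1u\prod_\square\frac{(u-t_\square)^2}{(u-t_\square)^2-1}.\tag{23}$$
Hence $P_z(t)=\mathsf m(t)(z+t)^2/(z^2+j)$ is a probability for adding a box. For a diagram $\gamma$ of size $\ell$, the product of these probabilities, summed over growth histories, is
$$\Pi_z(\gamma)/\mathcal N_\ell(z),\qquad\mathcal N_\ell(z)=z^2(z^2+1)\cdots(z^2+\ell-1)/\ell!.$$

We follow the shape through $\Theta_j(\zeta)=\sum_\square(j\zeta-t_\square)^{-1}$. Let $|\zeta|\le2$ lie at distance at least $d$ from $[-1,1]$, with $d\le1$ and $j\ge Cd^{-2}$. Put $u=(j+1)\zeta$ and $\Sigma=\sum_\square(u-t_\square)^{-2}$. For $|z|\le1/2$, (23) gives
$$\sum_t\frac{P_z(t)}{u-t}=\frac{(z+u)^2u^{-1}[1+\Sigma+O(j^{-2}d^{-4})]-u-2z}{z^2+j}=\zeta\Sigma+O(j^{-2}d^{-4}).$$
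The old boxes change $\Theta_j$ by $-\zeta\Sigma+O(j^{-2}d^{-3})$. Thus, whichever $z$ is used at this step,
$$\Theta_{j+1}-\Theta_j=O(j^{-1}d^{-2}),\qquad\mathbb E[\Theta_{j+1}-\Theta_j\mid\text{past}]=O(j^{-2}d^{-4}).\tag{24}$$

A diagram of final size $\ell$ contributes to (22) the amount
$$\frac\ell N\oint_{|\zeta|=2}\frac{d\zeta}{2\pi i}\,\psi(\ell\zeta/N)\,\Theta_\ell(\zeta).$$
Define a running prediction $z_\pm^{(j)}$ by replacing $\Theta_\ell$ with $\Theta_{\min(j,\ell)}$. Grow both diagrams simultaneously up to their prescribed sizes, using $P_{z^{(j)}_\pm}$ at step $j\ge1$. The first box is deterministic. Let $\mathbb E$ refer to this process.

All predictions equal $\bar z_\pm+O(\epsilon^4)$. Condition on the history up to and including the boxes added at step $j$. By (24) and the orthogonality of martingale increments, $z_\pm-z_\pm^{(j)}$ has mean $O(\epsilon^4/j)$ and mean square $O(\epsilon^8/j)$.

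In this range of $z$, the $r$th derivative of $\ln P_z(t)$ is $O(|z^{(j)}+t|^{-r}+1/j)$ for $r=1,2$. The definition of $P_z$ also gives $\mathbb E(z^{(j)}+t)^{-2}\le1/j$. Taylor's formula and the Schwarz inequality now show that
$$\mathbb E\ln\frac{P_{z}(t)}{P_{z^{(j)}}(t)}=O(\epsilon^4j^{-3/2})\tag{25}$$
for the box added at step $j$ to either diagram. This is summable in $j$.

We also need the mean of $\mathcal H$. No content occurs more often than $0$, and $P_z(0)\le1/j$. For $jd\ge1$, therefore,
$$\mathbb E[-\mathrm{Im}\,\Theta_j(id)]=\mathbb E\sum_\square\frac{jd}{j^2d^2+t_\square^2}\le C\ln(2j).$$
Use this at $j=\min(\ell,\lceil Cd^{-4}\rceil)$, and (24) thereafter. We get $\mathbb E[-\mathrm{Im}\,\Theta_\ell(id)]\le C\ln(2/d)$ for $1/\ell\le d\le1$. Integration over $d$ gives
$$\mathbb E\sum_\square\ln\frac\ell{1+|t_\square|}\le C\ell,$$
and hence $\mathbb E\mathcal H\le C\epsilon^4\ln(1/\epsilon)$.

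Jensen's inequality over growth histories, together with (25), yields
$$\sum_{|\gamma^\pm|=\ell_\pm}e^{-C\mathcal H}\prod_\pm\frac{\Pi_{z_\pm}(\gamma^\pm)}{\mathcal N_{\ell_\pm}(z_\pm)}\ge e^{-C'\epsilon^3}.$$
Finally, $N^{-z^2}\mathcal N_\ell(z)/z^2$ decreases with $z^2$ for $\ell\le\ell_0$. In $N^{-z^2}\mathcal N_\ell(z)$ we may thus replace $z$ by $\hat z=|\bar z|+C\epsilon^4$, losing at most a factor $1-O(\epsilon^3)$. The identity
$$\sum_{\ell\le\ell_0}\mathcal N_\ell(\hat z)=\prod_{j=1}^{\ell_0}(1+\hat z^2/j)=(\ell_0+1)^{\hat z^2}e^{O(\epsilon^2)}$$
completes the proof of (21).

**8.** It remains to add the classes. Put $\mathcal L=\ln[m/(\lfloor q^4N\rfloor+1)]$, which is $O(\ln(1/q))$.

In class I, $\bar z_\pm^2=\alpha_\pm^2+O(q^3)$. The terms $\tau$ and $a-b$ in (19) average to zero by symmetry, and the mean of $\mathcal E+\mathcal D$ is $O(q^2)$. Only a fraction $O(q^3)$ of the pairs was discarded. Equations (18) and (21) and Jensen's inequality give
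$$\sum_{\rm I}f_J\ge1-2\alpha_-^2\ln\frac1q-(\alpha_+^2+\alpha_-^2)\mathcal L-Cq^2.\tag{26}$$

In the other classes, the exponent in (21) is $O(\epsilon)$. There are $\ell_1\ell_2$ configurations of given lengths before the restrictions are imposed. Use $e^{-x}\ge1-x$ for the errors, and $x\ln(1/x)\le\sqrt x$ for their averages. By (20), the total strength at given $\ell$ is at least
$$\frac{\alpha^2}\ell\Big[1-C\Big(q+\sqrt{\ell_0/\ell}+\sqrt{\ell/m}\Big)\Big]\quad\text{(II, III)},$$
$$\frac{2\alpha_-^2}\ell\Big[1-C\Big(\frac\ell N+\frac m\ell\Big)\Big]\quad\text{(IV)}.\tag{27}$$
Sum the first bound over $q^4N<\ell\le\theta m$, and the second over class IV:
$$\sum_{\rm II}f_J\ge\alpha_+^2\mathcal L-Cq^2,\quad\sum_{\rm III}f_J\ge\alpha_-^2\mathcal L-Cq^2,\quad\sum_{\rm IV}f_J\ge2\alpha_-^2\ln\frac1q-Cq^2.\tag{28}$$
All the logarithms cancel in the sum of (26) and (28), leaving $1-O(q^2)$.

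Now insert the weight
$$\Xi_\pm=1\pm[(vq/\omega_J)^r-1],\qquad r=1,2.$$
By (9) it is nonnegative for every state, so states outside the four classes can be dropped from a lower bound. By (10), its values in the classes are as follows.

- In I it is $\exp[\text{const}\,(a-b)/N+O(q^2)]$, which leaves (26) unchanged.
- In II and III it is $1+O(q+\ell/m)$, which leaves their bounds unchanged.
- In IV it is $1\mp1+O(m/\ell)$.

Hence $\sum_Jf_J\Xi_\pm\ge1\mp2\alpha_-^2\ln(1/q)-Cq^2$. By (2), the two signs give matching upper and lower bounds:
$$\sum_Jf_J\Big(\frac{vq}{\omega_J}\Big)^r=1-2\alpha_-^2\ln\frac1q+O(q^2).$$
With (7), the case $r=2$ is (3), and the case $r=1$ is (4).

Classes I–III lie below $2vq$, while in class IV the energy is comparable to $\ell/N$. Splitting the sum of (27) at energy $E$ gives a strength of at least $2\alpha_-^2\ln(1/E)-Cq^2$ above $E$. Together with classes I–III, it gives at least $1-2\alpha_-^2\ln(1/E)-Cq^2$ at or below $E$. The sum rule then yields (5). ∎

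**9.** The negative coefficient of BS does hold in linear response at $c=\infty$. There only the $m$ single pairs contribute, with unit matrix elements and $\omega=vq[1+(a-b)/N]$. This gives
$$\beta(q)=-\tfrac13(1-m^{-2})+O(q^2).$$
By (3), that value does not survive at long wavelengths for any finite repulsion. Likewise, the change of sign near $c/n\approx28$ reported in [5] can hold only over a limited range of wavelengths.

The usual limiting forms of $K$ give $A\simeq\sqrt{c/n}/8\pi$ at weak coupling and $A\simeq8(n/c)^2$ at strong coupling. The drift of $\beta$ is thus slow in both regimes, and a fitted constant can remain useful. The theorem concerns linear response. It does not determine the bounded term in (3), and it makes no claim about solitons.

PACS numbers: 03.75.Hh, 05.30.Jp, 02.30.Ik

[1] E. B. Kolomeisky, T. J. Newman, J. P. Straley and X. Qi, Phys. Rev. Lett. **85**, 1146 (2000).

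[2] R. K. Bhaduri and D. Sen, arXiv:cond-mat/0105385.

[3] E. B. Kolomeisky, T. J. Newman, J. P. Straley and X. Qi, arXiv:cond-mat/0105433.

[4] E. H. Lieb, R. Seiringer and J. Yngvason, Commun. Math. Phys. **244**, 347 (2004).

[5] F. Riggio, Y. Brun, D. Karevski, A. Faribault and J. Dubail, arXiv:2204.05658, Eqs. (16) and (18) and Fig. 2.

[6] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963); E. H. Lieb, *ibid.* **130**, 1616 (1963).

[7] M. Pustilnik, E. G. Mishchenko, L. I. Glazman and A. V. Andreev, Phys. Rev. Lett. **91**, 126805 (2003); R. G. Pereira *et al.*, J. Stat. Mech. P08022 (2007); A. Imambekov, T. L. Schmidt and L. I. Glazman, Rev. Mod. Phys. **84**, 1253 (2012).

[8] N. A. Slavnov, Teor. Mat. Fiz. **82**, 389 (1990).

[9] N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras, J. Stat. Mech. P12010 (2011); P09001 (2012).

[10] A. Shashi, M. Panfil, J.-S. Caux and A. Imambekov, Phys. Rev. B **85**, 155136 (2012).

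[11] V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge, 1993), Ch. I.

[12] T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).

[13] J. De Nardis and M. Panfil, arXiv:1411.4537.

[14] S. Kerov, G. Olshanski and A. Vershik, Invent. Math. **158**, 551 (2004).

[15] S. V. Kerov, Funct. Anal. Appl. **27**, 104 (1993).
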